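\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym,enumerate}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}

\numberwithin{equation}{section}

\begin{document}

\title[The $p'$-degree Broline--Garrison theorem]{A short proof of the $p'$-degree Broline--Garrison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\chi$ be an irreducible character of $p'$-degree of a finite group. Moret\'o and Rizo showed that, unless $\Ker\chi$ is solvable and $p$-nilpotent, some irreducible character of $p'$-degree has larger degree and smaller kernel than $\chi$. We give a short proof that requires no character theory of simple groups. It is elementary when $\Ker\chi$ is not $p$-nilpotent. In the remaining case, the classification is used only through the fact that coprime automorphisms of simple groups are field automorphisms.
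\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite and $p$ is a prime. The set of complex irreducible characters of a group $G$ is $\Irr(G)$, and $\Irr_{p'}(G)$ consists of those whose degree is prime to $p$. The largest solvable normal subgroup and the largest $p$-nilpotent normal subgroup of $G$ are denoted by $\Sol(G)$ and $O_{p',p}(G)$.

Broline and Garrison proved that an irreducible character with nonnilpotent kernel can always be exchanged for one of larger degree and smaller kernel (Theorem 12.19 of \cite{isa}). The purpose of this note is to give a simpler proof of the following analog, which is the main result of A. Moret\'o and N. Rizo in \cite{mr}.

\begin{thmA}
Suppose that $\chi\in\Irr_{p'}(G)$ has kernel $K$. Unless $K$ is both solvable and $p$-nilpotent, some $\psi\in\Irr_{p'}(G)$ satisfies $\Ker\psi<K$ and $\psi(1)>\chi(1)$. Consequently, $\Ker\mu\leq O_{p',p}(\Sol(G))$ for some $\mu\in\Irr_{p'}(G)$.
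\end{thmA}

For nonsolvable $K$, the proof in \cite{mr} rests on a theorem of G. Navarro and P. H. Tiep (see Theorem 2.1 of \cite{hun}): a nonabelian minimal normal subgroup has a nonprincipal irreducible character of $p'$-degree that extends to its stabilizer, and whose stabilizer has $p'$-index. That theorem depends on the classification of finite simple groups and on their character theory. The character $\psi$ is then built by Clifford theory over the socle.

We do not extend any characters. In every case, we find $\psi$ among the constituents of $(\chi_H)^G$ for a suitable supplement $H$ of $K$. The classification is needed only when $K$ has a nonsolvable normal $p$-complement, and there only to identify the coprime automorphisms of a simple group. In particular, we obtain the following without it.

\begin{corB}
If $\mu$ has the largest degree among the members of $\Irr_{p'}(G)$, then $\Ker\mu$ is $p$-nilpotent. In particular, $\mu$ is faithful if $O_p(G)=O_{p'}(G)=1$.
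\end{corB}

Several of our ingredients come from earlier work. Inducing $\chi_H$ from a supplement is the method of the Broline--Garrison theorem. Counting the degrees of the constituents modulo $p$ is Navarro's idea, used for $p$-solvable $K$ in Theorem 2.1 of \cite{mr}, and Lemma \ref{char} below adapts his argument. The reduction to a single minimal normal subgroup inside $K$ also appears in \cite{mr}. Lemma \ref{split} is a variant of the splitting theorems of W. Gasch\"utz (I.17.4 and IV.3.8 of \cite{hup}). We prove it directly by H. Wielandt's method of comparing transversals (see Sections 3.3 and 7.1 of \cite{ks}, and \cite{bra} for crossed homomorphisms in splitting problems). What we add is the choice of supplements that work for arbitrary $K$, and the evaluation of the induced character at an element other than $1$.

Moret\'o and Rizo also mention, at the end of their introduction, independent work showing that some member of $\Irr_{p'}(G)$ has $p$-nilpotent kernel. We have not seen that work.

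\section{Proof of Theorem A}

We first isolate the properties of $H$ that produce $\psi$. We then construct $H$ by transfer when $K$ is not $p$-nilpotent, and as a Sylow normalizer when it is. All the character theory is in the first lemma.

\begin{lem}
\label{char}
Let $\chi\in\Irr_{p'}(G)$, and assume that $K=\Ker\chi$ contains exactly one minimal normal subgroup $V$ of $G$. Suppose that $H\leq G$ and $x\in K$ satisfy the following conditions.
\begin{enumerate}[\rm(a)]
\item $G=HV$, $C_G(K)\leq H$ and $H\cap K>1$.
\item $p$ divides the integer $(1_H)^G(x)$, but not $|G:C_G(x)|$.
\end{enumerate}
Then there is a faithful $\psi\in\Irr_{p'}(G)$ with $\psi(1)>\chi(1)$.
\end{lem}

\begin{proof}
Since $G=HV$, restriction maps $\Irr(G/V)$ injectively into $\Irr(H)$. Thus $\theta=\chi_H$ is irreducible and, by Frobenius reciprocity, $\Delta=\theta^G-\chi$ is a sum of irreducible characters that lie over $\theta$ and do not have $V$ in their kernels. As $\theta^G=\chi\cdot(1_H)^G$ and $x\in K$, the value
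$$
\Delta(x)=\chi(1)\bigl((1_H)^G(x)-1\bigr)
$$
is an integer prime to $p$. Hence, with $c=|G:C_G(x)|$, the number $c\Delta(x)/p$ is not an algebraic integer. But $c\psi(x)/\psi(1)$ is an algebraic integer for every $\psi\in\Irr(G)$ (Theorem 3.7 of \cite{isa}). Therefore some irreducible constituent $\psi$ of $\Delta$ has $p'$-degree.

Let $L=\Ker\psi$. Since $V\not\leq L$, we have $L\cap K=1$, and so $L\leq C_G(K)\leq H$. As $\psi$ lies over $\theta$, this gives $L\leq\Ker\theta=H\cap K$, whence $L=1$. Finally, $\psi_H$ is faithful while its constituent $\theta$ is not, so $\psi(1)>\theta(1)=\chi(1)$.
\end{proof}

For $x=1$, condition (b) just says that $p$ divides $|G:H|$. The next lemma provides supplements of this kind. Here $O^p(M)$ is the smallest normal subgroup of $M$ whose quotient is a $p$-group.

\begin{lem}
\label{split}
Let $M\trianglelefteq G$ with $O^p(M)=M$, and suppose that $1<P\in\Syl_p(M)$. Then $N_G(P)$ has a subgroup $H$ such that
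$$
N_G(P)=HP,\qquad H\cap P=P',\qquad C_G(M)\leq H,\qquad H\cap M>1.
$$
\end{lem}

\begin{proof}
Put $m=|M:P|$. For right transversals $R$ and $S$ of $P$ in $M$, define
$$
R/S=\prod rs^{-1}P'\in P/P',
$$
the product being over the $m$ pairs $(r,s)\in R\times S$ with $Pr=Ps$. If $T$ is another right transversal, $g\in M$, $u\in P$ and $y\in N_G(P)$, the definition gives
\begin{align*}
(R/S)(S/T)&=R/T, & Rg/Sg&=R/S,\\
uS/S&=u^mP', & R^y/S^y&=(R/S)^y.
\end{align*}
Fix $T$. By the first two identities, $g\mapsto Tg/T$ is a homomorphism $M\to P/P'$ (the transfer). It is trivial because $O^p(M)=M$.

Now define $f(y)=T^y/T$ for $y\in N_G(P)$. For $y,z\in N_G(P)$ and $u\in P$, we have
\begin{align*}
f(yz)&=(T^{yz}/T^z)(T^z/T)=f(y)^zf(z),\\
f(u)&=(u^{-1}Tu/Tu)(Tu/T)=u^{-m}P'.
\end{align*}
The first formula shows that $H=\{y\in N_G(P)\mid f(y)=1\}$ is a subgroup. It contains $C_G(M)$, which fixes $T$. Since $m$ is prime to $p$, the second formula shows that $H\cap P=P'$ and $f(P)=P/P'$. Given $y\in N_G(P)$, we can therefore choose $u\in P$ with $f(yu)=f(y)f(u)=1$. Thus $N_G(P)=HP$.

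If $H\cap M=1$, then $P'=1$ and $N_M(P)=(H\cap M)P=P$. So $P$ is central in $N_M(P)$, and $M$ has a normal $p$-complement by Burnside's transfer theorem. This is impossible, since $O^p(M)=M$ and $P>1$.
\end{proof}

For $p$-nilpotent kernels we need two standard facts on coprime action. The first is elementary (8.2.3 of \cite{ks}). If a $p$-group $P$ acts on a $p'$-group $V$ and $q$ is a prime, then every $P$-invariant $q$-subgroup of $V$ lies in a $P$-invariant Sylow $q$-subgroup, and $C_V(P)$ permutes the $P$-invariant Sylow $q$-subgroups transitively.

The second is our only use of the classification (Theorem 7.1.2 of \cite{gls}). If $S$ is a nonabelian simple $p'$-group and $A>1$ is a $p$-subgroup of $\Aut(S)$, then $S$ is of Lie type and, up to conjugacy in $\Aut(S)$, the group $A$ is generated by a field automorphism.

\begin{lem}
\label{two}
Let a $p$-group $P$ act on a $p'$-group $V>1$ that is a direct product of nonabelian simple groups. Then, for some prime $q$, at least two Sylow $q$-subgroups of $V$ are $P$-invariant.
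\end{lem}

\begin{proof}
Let $S$ be a simple factor of $V$. We claim that $N_P(S)$ normalizes distinct $U_1,U_2\in\Syl_q(S)$ for some $q$. If $N_P(S)$ centralizes $S$, any prime divisor $q$ of $|S|$ will do. Otherwise $S$ is of Lie type, in characteristic $q$ say, and we may assume that $N_P(S)$ acts by field automorphisms. These normalize every root subgroup, so we can take for $U_1$ and $U_2$ the groups generated by the positive and by the negative root subgroups, respectively.

Distinct $P$-conjugates of $U_i$ lie in distinct factors of $V$, so they generate a $P$-invariant $q$-group. This lies in some $P$-invariant $Q_i\in\Syl_q(V)$. Since $Q_i\cap S=U_i$, we have $Q_1\neq Q_2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $K$ is not $p$-nilpotent, let $\mathcal F$ be the class of $p$-nilpotent groups. If $K$ is $p$-nilpotent but not solvable, let $\mathcal F$ be the class of solvable groups. Choose $N\trianglelefteq G$ maximal subject to $N\leq K$ and $K/N\notin\mathcal F$. It suffices to find $\psi$ for $G/N$, so we may assume that $N=1$. Then $K>1$, and $K/V\in\mathcal F$ for every minimal normal subgroup $V$ of $G$ inside $K$. There is only one such $V$, since otherwise $K$ would embed in a direct product of two groups in $\mathcal F$, and so would lie in $\mathcal F$. It is now enough to find $H$ and $x$ as in Lemma \ref{char}.

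Suppose first that $K$ is not $p$-nilpotent. Let $M=O^p(K)$ and $P\in\Syl_p(M)$. Then $O^p(M)=M$ and $P>1$, so $V\leq M$. As $K/V$ is $p$-nilpotent, $M/V$ is a $p'$-group, and thus $P\in\Syl_p(V)$. Take $H$ from Lemma \ref{split}. The Frattini argument gives $G=N_G(P)V=HV$. Also $C_G(K)\leq C_G(M)\leq H$ and $H\cap K\geq H\cap M>1$, so (a) holds. Since $p$ divides $|P:P'|=|N_G(P):H|$, condition (b) holds with $x=1$.

Now suppose that $K$ is $p$-nilpotent. Then $K/V$ is solvable and $K$ is not, so $V$ is a direct product of nonabelian simple groups. Being perfect and $p$-nilpotent, $V$ is a $p'$-group. Let $P\in\Syl_p(G)$, take $q$ from Lemma \ref{two}, and let $H=N_G(Q)$, where $Q\in\Syl_q(V)$. Then $G=HV$ by the Frattini argument, and $H$ contains both $C_G(K)$ and $Q>1$. So (a) holds.

The group $C_V(P)$ is transitive on the $P$-invariant members of $\Syl_q(V)$, of which there are at least two. Its elements fix on average one of them and the identity fixes more, so some $x\in C_V(P)$ fixes none. Then $P$ acts without fixed points on the set of $x$-invariant members of $\Syl_q(V)$. The size of this set is $(1_H)^G(x)$, which is therefore divisible by $p$. As $P\leq C_G(x)$, condition (b) holds. This proves the first assertion.

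For the second, choose $\mu\in\Irr_{p'}(G)$ of largest degree. By the first assertion, $\Ker\mu$ is solvable and $p$-nilpotent, so it lies in $O_{p',p}(\Sol(G))$.
\end{proof}

\section{Application to faithful characters}

It follows from Theorem A that a group with $\Sol(G)=1$ has a faithful irreducible character of $p'$-degree. Moret\'o and Rizo note in \cite{mr} that they have no proof of this that avoids the classification. Corollary B supplies one whenever $O_{p'}(G)=1$.

\begin{proof}[Proof of Corollary B]
If $\Ker\mu$ were not $p$-nilpotent, the first case in the proof of Theorem A would give a member of $\Irr_{p'}(G)$ of larger degree. That case uses only Lemmas \ref{char} and \ref{split}. Hence $\Ker\mu\leq O_{p',p}(G)$, and this subgroup is trivial when $O_p(G)=O_{p'}(G)=1$.
\end{proof}

For $p=2$, the odd order theorem shows that $p$-nilpotent groups are solvable. So for this prime all of Theorem A follows from Lemmas \ref{char} and \ref{split} and the odd order theorem.

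Finally, we indicate why the $p$-nilpotent case seems to need some information about simple groups. Let a $p$-group $P$ act on a $p'$-group $N$ with $C_N(P)=1$, and put $G=N\rtimes P$. Every $\mu\in\Irr_{p'}(G)$ restricts to a $P$-invariant irreducible character of $N$ (Corollary 11.29 of \cite{isa}). By the Glauberman correspondence (Theorem 13.1 of \cite{isa}), the only such character is $1_N$, so $N\leq\Ker\mu$. Thus Theorem A implies that a $p'$-group with a fixed-point-free $p$-group of automorphisms is solvable. We are not aware of a proof of this statement for all $p$ that is independent of the classification.

\end{document}
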